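\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{cor}{{\bf Corollary}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{THE VIRTUAL BRAIDS OF HYPERPLANE ARRANGEMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardakov's theorem presents the virtual pure braid group $VP_n$ as an iterated semi--direct product of $n-1$ free groups. We attach a virtual pure braid group to every locally finite real hyperplane arrangement, and prove that the projection along a line has free kernel exactly when the line is modular. We give an explicit free basis of the kernel, which is new even for $VP_n$. We then prove that an irreducible pure virtual Artin group of spherical or affine type and rank $r$ is an iterated semi--direct product of $r$ free groups if and only if its type is $A_r$, $B_r$, $I_2(m)$, $\widetilde A_r$ or $\widetilde C_r$.
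\end{abstract}

\maketitle

Artin's combing writes the pure braid group as an iterated semi--direct product of free groups. By the work of Falk and Randell \cite{FR} and Terao \cite{Te}, the same holds for the group of every supersolvable arrangement.

For Kauffman's virtual braids \cite{Ka}, the main theorem of Bardakov \cite{Ba} is the decomposition
$$
VP_n=V_{n-1}^*\rtimes (V_{n-2}^*\rtimes(\cdots\rtimes V_1^*))
$$
with free factors $V_i^*$. The group $VP_3$ was later described more precisely in \cite{BMVW, SW}, and an analogue for virtual twin groups appears in \cite{NNS}. Godelle and Paris \cite{GP} solved the word problem in the virtual braid group $VB_n$ by another method. Bellingeri, Paris and Thiel \cite{BPT} defined a pure virtual Artin group $PVA[\Gamma]$ for every Coxeter graph $\Gamma$, with $PVA[A_{n-1}]=VP_n$. We know of no earlier extension of Bardakov's theorem to these groups.

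Here we define a group $VP(\A)$ for every locally finite real arrangement $\A$. Theorem~\ref{t1} says exactly when the analogue of $V_{n-1}^*$ is free, and gives a free basis of it. It follows that $VP(\A)$ is an iterated semi--direct product of free groups for every supersolvable $\A$.

For $VP_n$ itself we obtain
$$
V_{n-1}^*=\langle\lambda_{in},\lambda_{ni}\mid i<n\rangle * \Pi ,
$$
where $\Pi$ is normalised by $VB_{n-1}$ and has a basis indexed by cosets of parabolic subgroups of an Artin group. The family proposed as a basis in \cite{Ba} satisfies a nontrivial relation when $n\ge4$ (Section~\ref{svp}), so our proof does not use the decomposition given there.

Theorem~\ref{t2} determines all the irreducible spherical and affine types for which $PVA[\Gamma]$ decomposes with as many free factors as the rank. Its negative part concerns arbitrary normal series of the abstract group. The answer differs from the classical one: the pure Artin groups of types $D_r$ and $F_4$ have such series, by Brieskorn's fibrations \cite{Br}, while their virtual versions do not. We do not decide whether longer decompositions exist in the excluded types.

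\section{Virtual braids, arrangements and their groups}

\subsection{The virtual braid group}
By \cite[Theorem 1]{Ba}, the group $VP_n$ has generators $\lambda_{ij}$, $1\le i\ne j\le n$, and defining relations
\begin{equation}\label{vp}
\lambda_{ij}\lambda_{kl}=\lambda_{kl}\lambda_{ij},\qquad
\lambda_{ki}\lambda_{kj}\lambda_{ij}=\lambda_{ij}\lambda_{kj}\lambda_{ki}
\end{equation}
for distinct indices. One has $VB_n=VP_n\rtimes S_n$, where $S_n$ permutes the indices. The elements $\delta_{ij}=\lambda_{ij}\cdot(i\,j)$ generate a second normal complement $KB_n$ of $S_n$. It is an Artin group on these generators \cite{BB}, \cite[Theorem 2.3]{BPT}.

\subsection{The virtual pure braid group of an arrangement}\label{sdef}
Let $\A$ be a locally finite set of affine hyperplanes in a finite-dimensional real vector space. Its {\it rank} is the dimension of the span of their normals. A {\it root} is an affine function, taken up to a positive factor, whose zero set belongs to $\A$.

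A {\it pencil} is the set of all members of $\A$ which contain a given nonempty intersection of two members. A pencil of size $m$ cuts the space into $2m$ {\it sectors}. Its $2m$ roots are rays in a plane, so they are cyclically ordered. A {\it run} is a sequence of $m$ consecutive roots. Equivalently, it lists the roots positive on a sector, in the order in which their hyperplanes are crossed on the way round to the opposite sector.

The group $VP(\A)$ has one generator $\lambda_\alpha$ for each root $\alpha$, and the relation
\begin{equation}\label{run}
\lambda_{\beta_1}\lambda_{\beta_2}\cdots\lambda_{\beta_m}=
\lambda_{\beta_m}\cdots\lambda_{\beta_2}\lambda_{\beta_1}
\end{equation}
for each run $\beta_1,\dots,\beta_m$. For the roots $x_i-x_j$ this is (\ref{vp}). For the mirrors of a finite or affine reflection group with graph $\Gamma$, it is the presentation of $PVA[\Gamma]$ in \cite[Theorem 2.6]{BPT}. Geometrically, one identifies the parallel cells of the Salvetti complex \cite{Sa}. Compare \cite{BEER} for type $A$, and \cite{JL} for the same operation on a zonotope.

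For $\mathcal C\subset\A$, killing the generators of the other hyperplanes gives an epimorphism $VP(\A)\to VP(\mathcal C)$. Call $\mathcal C$ {\it closed} if it contains every pencil of which it contains two members. Then the epimorphism has an evident section, and we regard $VP(\mathcal C)$ as a subgroup. In particular, a hyperplane $H$ with roots $\pm\alpha$ gives a free retract $F_H=\langle\lambda_\alpha,\lambda_{-\alpha}\rangle$ of rank two. We put $c_H=\lambda_\alpha\lambda_{-\alpha}$, which is defined up to conjugacy. Relation (\ref{run}) implies:

\smallskip
\noindent $(*)$ {\it If a homomorphism kills $F_H$ for all members $H$ of a pencil other than $H_1$ and $H_2$, then the images of $F_{H_1}$ and $F_{H_2}$ commute.}

\subsection{The classical subgroup}
Let $\A$ be central, that is, let all its members pass through the origin. A {\it flat} is the set of all members containing a given subspace. Flats are closed.

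Join each ordered pair $C,C'$ of adjacent chambers by an edge $C\to C'$ labelled $\lambda_\alpha$, where $\alpha$ is the root positive on $C$ and negative on $C'$. A directed path is {\it minimal} if it crosses no hyperplane twice. Two minimal paths with the same ends differ by moves across faces of codimension two \cite{De, Sa}. By (\ref{run}) they have the same label in $VP(\A)$.

Let $P(\A)\le VP(\A)$ consist of the labels of all closed paths, directed or not, at a base chamber. This subgroup is defined up to conjugacy.

\begin{lemma}\label{l1}
Let $\A$ be central of rank $r$, and let $X$ be a flat.

1) $P(\A)$ contains a conjugate of $P(X)$, and a conjugate of each $c_H$.

2) If $X$ has rank $r-1$, then $P(X)$ is centralised by a free subgroup of rank two of $VP(\A)$, and $P(\A)$ contains a copy of $P(X)\times\Z$. In particular $P(\A)$ contains $\Z^r$.

3) The centre of $P(\A)$ contains an element $z$ whose image in the abelianisation of $VP(\A)$ is the sum of all the generators.
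\end{lemma}

\begin{proof}
1) The chambers around a generic point of $\bigcap X$ span a copy of the labelled graph of $X$. For $X=\{H\}$ we have $P(X)=\langle c_H\rangle$.

2) We may assume that the space has dimension $r$, so that $\bigcap X$ is a line. A chamber $D$ of $X$ contains two chambers $D^+,D^-$ of $\A$ adjacent to the two rays of this line. They are separated exactly by the hyperplanes outside $X$. Let $a_D$ and $b_D$ be the labels of minimal paths $D^+\to D^-$ and $D^-\to D^+$.

For an edge $D\to D'$ labelled $\lambda$, comparison of minimal paths gives $\lambda a_{D'}=a_D\lambda$ and $\lambda b_{D'}=b_D\lambda$. So $a_D$ and $b_D$ centralise $P(X)$, based at $D$. For $H\notin X$, the retraction onto $F_H$ kills $P(X)$ and sends $a_D,b_D$ to a basis. Finally $a_Db_D$ and $P(X)$ lie in $P(\A)$, based at $D^+$. The last assertion follows by induction on $r$.

3) Let $d_C$ be the label of a minimal path $C\to -C$. For an edge $C\to C'$ labelled $\lambda_\alpha$, let $d$ be the label of a minimal path $C'\to -C$. Then $\lambda_\alpha d_{C'}=\lambda_\alpha d\lambda_{-\alpha}=d_C\lambda_{-\alpha}$. Hence $z=d_Cd_{-C}$ is central.
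\end{proof}

\subsection{Modular directions}
Let $\A$ again be locally finite. Write the space as $E\times\R$, with coordinates $(x,t)$. Let $\B\subset\A$ consist of the {\it vertical} hyperplanes, those parallel to the $t$-axis. We also view $\B$ as an arrangement in $E$. The other members of $\A$ are graphs $t=f(x)$, where $f$ runs over a set $I$ of affine functions, which we assume nonempty.

The vertical direction is {\it modular} if, whenever two of the graphs meet, their intersection lies in a member of $\B$. In this case the rank of $\B$ is one less than that of $\A$. We call $\A$ {\it supersolvable} if it is empty, or has a modular direction for which $\B$ is supersolvable. For central arrangements this is the usual notion \cite{St, BEZ}.

For any direction $\B$ is closed. Therefore
$$
VP(\A)=V^*\rtimes Q,\qquad Q=VP(\B),
$$
where $V^*$ is the normal closure of the subgroup $V$ generated by
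$$
u_f=\lambda_{t-f},\qquad v_f=\lambda_{f-t}^{-1}\qquad(f\in I).
$$

\section{Generators and defining relations of the kernel}

In this section the vertical direction is modular.

Let $\beta$ be a root of $\B$. Partition $I$ into classes of functions which agree on the hyperplane $\beta=0$. The classes are finite. A {\it $\beta$-block} is such a class, listed in decreasing order of the values on $\beta>0$. Let $\rho_\beta$ be the involution of $I$ which reverses every $\beta$-block.

Next let $\beta_1,\dots,\beta_m$ be a run of a pencil $Y$ of $\B$, passing through the sectors $C_0,\dots,C_m$. Thus $\beta_i$ is positive on $C_{i-1}$ and negative on $C_i$. Partition $I$ into the finite classes of functions which agree on $\bigcap Y$. By modularity, the zero set of the difference of two members of a class belongs to $Y$. So a class can be listed in decreasing order of its values on $C_i$. We call the result a {\it $C_i$-list}.

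\begin{lemma}\label{l2}
1) Every $\beta_i$-block is an interval of a $C_{i-1}$-list. The $C_i$-lists are obtained by reversing these intervals, that is, by applying $\rho_{\beta_i}$ to each term.

2) Two members of one list lie in a common $\beta_i$-block for exactly one $i$.

3) The rule $\lambda_\beta\mapsto\rho_\beta$ defines an action of $Q$ on $I$.
\end{lemma}

\begin{proof}
The difference of two members of a list is a nonzero multiple of exactly one $\beta_i$, which gives 2). At a generic point of the wall between $C_{i-1}$ and $C_i$, they take the same value exactly when they lie in one $\beta_i$-block. In that case their difference changes sign across the wall. This gives 1).

Hence $\rho_{\beta_m}\cdots\rho_{\beta_1}$ reverses every $C_0$-list. It therefore equals its inverse $\rho_{\beta_1}\cdots\rho_{\beta_m}$, which proves 3).
\end{proof}

Let $\K$ be the Cayley complex of the presentation (\ref{run}) of $Q$. It is connected and simply connected. Each $2$-cell has two {\it sides}, directed paths which spell the two sides of (\ref{run}). The {\it blocks of an edge} $e\colon h\to h'=h\lambda_\beta$ are the lists $(hg_1,\dots,hg_k)$, where $(g_1,\dots,g_k)$ is a $\beta$-block. Put
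$$
u(h,f)=h\,u_{h^{-1}f}\,h^{-1},\qquad v(h,f)=h\,v_{h^{-1}f}\,h^{-1}\qquad(h\in Q,\ f\in I).
$$
When an edge $h\to h'$ and one of its blocks $(f_1,\dots,f_k)$ are fixed, we write $u_i=u(h,f_i)$ and $u_i'=u(h',f_i)$, and similarly for $v$.

\begin{lemma}\label{l3}
The group $V^*$ has generators $u(h,f)$, $v(h,f)$ and defining relations
\begin{equation}\tag{$R_l$}
u_1'\cdots u_{k-l}'\;v_{k-l+1}'\cdots v_k'=v_1\cdots v_l\;u_{l+1}\cdots u_k,\qquad 0\le l\le k,
\end{equation}
for every block $(f_1,\dots,f_k)$ of every edge of $\K$.
\end{lemma}

\begin{proof}
By modularity, a pencil not contained in $\B$ consists of one vertical hyperplane $\beta=0$ and the graphs of a $\beta$-block $(g_1,\dots,g_k)$. Every block occurs in this way. Each run of this pencil contains one of $\pm\beta$. Up to reversal, the runs containing $\beta$ are
$$
g_l-t,\ \dots,\ g_1-t,\ \beta,\ t-g_k,\ \dots,\ t-g_{l+1}\qquad(0\le l\le k).
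$$
Their relations can be rewritten as
\begin{equation}\label{mixed}
\lambda_\beta\,u_{g_k}\cdots u_{g_{l+1}}\,v_{g_l}\cdots v_{g_1}\,\lambda_\beta^{-1}
=v_{g_1}\cdots v_{g_l}\,u_{g_{l+1}}\cdots u_{g_k}.
\end{equation}
So $VP(\A)$ is the quotient of $F*Q$ by (\ref{mixed}), where $F$ is free on the $u_f,v_f$. The kernel of $F*Q\to Q$ is free on the $Q$-conjugates of these letters, and it contains the relators. Thus $V^*$ is defined by the $Q$-conjugates of (\ref{mixed}). For $f_i=hg_i$ we have $(h')^{-1}f_i=g_{k+1-i}$, so the conjugate of (\ref{mixed}) by $h$ is $(R_l)$.
\end{proof}

The reason for twisting the index $f$ by $h^{-1}$ is that a single ordering now serves along the whole boundary of a $2$-cell.

\begin{lemma}\label{l4}
For every $2$-cell of $\K$ there is a partition of $I$ into finite lists with the following properties.

1) Every block of every edge of the cell is an interval of a list.

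2) Fix a list, of length $d$. To an edge assign the braid on $d$ strings which is the product of the positive half-twists on the intervals occupied by its blocks. Then the product of these braids along either side of the cell is the positive half-twist on all $d$ strings.
\end{lemma}

\begin{proof}
Let a side have vertices $h_i=h\lambda_{\beta_1}\cdots\lambda_{\beta_i}$. Take the lists $hL_0$, where $L_0$ is a $C_0$-list. They depend only on $h$ and $C_0$, so they are the same for both sides.

By Lemma~\ref{l2}, $L_i=\rho_{\beta_i}\cdots\rho_{\beta_1}L_0$ is a $C_i$-list, and $h_iL_i=hL_0$. So the blocks of the $i$th edge occupy the same positions in $hL_0$ as the $\beta_i$-blocks do in $L_{i-1}$. This proves 1). The product in 2) is the positive braid which records the reorderings $L_0,\dots,L_m$. Any two of its strings cross exactly once, so it is the half-twist.
\end{proof}

\section{The structure of the group $VP(\A)$}

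Suppose that the vertical direction is modular. For distinct $f,g\in I$, let $E_{fg}$ be the set of edges of $\K$ having a block in which $g$ immediately follows $f$. If $(f_1,\dots,f_k)$ is that block of $e$, and $f=f_i$, put
\begin{equation}\label{sdefn}
s_{fg}(e)=(u_1\cdots u_i)^{-1}\,u_1'\cdots u_i'.
\end{equation}
For $e\notin E_{fg}$ put $s_{fg}(e)=1$. Lemma~\ref{l5} below shows that there is a unique function $p_{fg}\colon Q\to V^*$ with
\begin{equation}\label{pdef}
p_{fg}(1)=1,\qquad p_{fg}(h')=p_{fg}(h)\,s_{fg}(e)\quad\mbox{for every edge } e\colon h\to h'.
\end{equation}
It is constant on the components of the graph $\K_{fg}$ obtained from the Cayley graph by deleting the edges of $E_{fg}$.

\begin{theorem}\label{t1}
Let $\A$ be a locally finite real arrangement. The group $V^*$ is free if and only if the vertical direction is modular. In that case the following elements together form a free basis:

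a) $u_f$ and $v_f$, for $f\in I$;

b) $p_{fg}(h)$, for each ordered pair $f\ne g$ and one vertex $h$ in each component of $\K_{fg}$ not containing $1$.

\noindent The subgroup $\Pi$ generated by the elements b) is normalised by $Q$, and
$$
VP(\A)=(V*\Pi)\rtimes VP(\B).
$$
\end{theorem}

\subsection{The proof of Theorem \ref{t1}}
If the direction is not modular, some pencil contains no vertical hyperplane. Its group lies in $V^*$ and contains $\Z^2$ by Lemma~\ref{l1}. So $V^*$ is not free.

Assume from now on that the direction is modular. We shall find all solutions of the equations $(R_l)$ in an arbitrary group $T$.

We use the following consequence of the simple connectivity of $\K$. Suppose that each edge carries a permutation of a set $\Omega$, and that the two sides of every $2$-cell give the same composite. Then every element of $\Omega$ is the value at $1$ of a unique function $Q\to\Omega$ compatible with these permutations. We call this {\it transport}.

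\begin{lemma}\label{l5}
Every solution $u\colon Q\times I\to T$ of the equations $(R_0)$ determines functions $p_{fg}\colon Q\to T$ by (\ref{sdefn}) and (\ref{pdef}).

Conversely, choose any values $u(1,f)\in T$, and any functions $p_{fg}$ which are constant on the components of $\K_{fg}$ and satisfy $p_{fg}(1)=1$. These data come from exactly one solution of $(R_0)$.
\end{lemma}

\begin{proof}
Let $u$ be a solution. Fix a $2$-cell and one of its lists $(f_1,\dots,f_d)$, and put
$$
U_i(h)=u(h,f_1)\cdots u(h,f_i).
$$
Let $e\colon h\to h'$ be an edge of the cell. Equation $(R_0)$ says that the product over each block is the same at $h$ and $h'$. The blocks are intervals, so $U_i(h)=U_i(h')$ whenever a block ends at position $i$. It follows that, for every $0<i<d$,
$$
s_{f_if_{i+1}}(e)=U_i(h)^{-1}U_i(h').
$$
Hence the products of $s_{f_if_{i+1}}$ along the two sides agree. If $g$ does not immediately follow $f$ in a list, then $s_{fg}=1$ on all edges of the cell. Transport now gives the functions $p_{fg}$.

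Conversely, let the data be given. Define $s_{fg}(e)=p_{fg}(h)^{-1}p_{fg}(h')$, which is trivial for $e\notin E_{fg}$. For a block $(f_1,\dots,f_k)$ of $e$, put $s_i=s_{f_if_{i+1}}(e)$ and $s_0=s_k=1$. Then $(R_0)$ and (\ref{sdefn}) together are equivalent to
\begin{equation}\label{tr}
u_i'=s_{i-1}^{-1}\,u_i\,s_i,\qquad 1\le i\le k.
\end{equation}
These formulas attach to $e$ a permutation of $T^I$.

Let $(f_1,\dots,f_d)$ be a list of a $2$-cell. Along every edge of the cell, (\ref{tr}) preserves each expression
$$
p_{f_{i-1}f_i}(h)\;u(h,f_i)\;p_{f_if_{i+1}}(h)^{-1},
$$
where the first factor is omitted for $i=1$ and the last for $i=d$. Indeed, two neighbours in the list either are neighbours in a block of $e$, or lie in different blocks, and in the second case their function $p$ does not change along $e$. So both sides of the cell give the same permutation of $T^I$. Transport gives the unique solution.
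\end{proof}

The next step adapts the braid monodromy of a fibre-type arrangement; see \cite{Co}.

\begin{lemma}\label{l6}
Let $u$ solve the equations $(R_0)$. Any values $v(1,f)\in T$ extend uniquely to a function $v$ such that $(u,v)$ solves all the equations $(R_l)$.
\end{lemma}

\begin{proof}
For one block, the equations $(R_1),\dots,(R_k)$ determine $v_k',\dots,v_1'$ successively from the $v_i$. They also determine $v_1,\dots,v_k$ successively from the $v_i'$. So each edge carries a permutation of $T^I$.

Fix a $2$-cell and one of its lists. With $U_i$ as above, use at each vertex $h$ of the cell the coordinates
$$
y_i=U_{i-1}(h)\,v(h,f_i)\,U_i(h)^{-1},\qquad 1\le i\le d.
$$
Let a block of an edge occupy the positions $a+1,\dots,a+k$. The elements $U_a$ and $U_{a+k}$ are the same at both ends of the edge. Multiply $(R_l)$ by $U_a$ on the left and by $U_{a+k}^{-1}$ on the right. It becomes
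$$
y'_{a+k-l+1}\cdots y'_{a+k}=y_{a+1}\cdots y_{a+l}.
$$
Taken together, these equations say that
$$
y'_{a+k+1-l}=(y_{a+1}\cdots y_{a+l-1})\,y_{a+l}\,(y_{a+1}\cdots y_{a+l-1})^{-1},\qquad 1\le l\le k.
$$
This is the effect of the half-twist on these positions in the Hurwitz action of the braid group on $T^d$, in which $\sigma_i$ sends $(y_i,y_{i+1})$ to $(y_iy_{i+1}y_i^{-1},y_i)$. By Lemma~\ref{l4}, both sides of the cell act by the same braid. Transport completes the proof.
\end{proof}

By Lemmas~\ref{l3}, \ref{l5} and \ref{l6}, every assignment of values in $T$ to the family a), b) extends to exactly one homomorphism $V^*\to T$. So this family is a free basis.

For $q\in Q$ we have $q\,u(h,f)\,q^{-1}=u(qh,qf)$, and $q$ carries the blocks of $e$ to those of $qe$. Therefore
$$
q\,p_{fg}(h)\,q^{-1}=p_{qf,qg}(q)^{-1}\,p_{qf,qg}(qh).
$$
Thus $Q$ normalises $\Pi$, and Theorem~\ref{t1} is proved. \qed

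\medskip
Induction on the rank gives the following.

\begin{cor}\label{c1}
If $\A$ is supersolvable of rank $r$, then
$$
VP(\A)=V_r^*\rtimes(V_{r-1}^*\rtimes(\cdots\rtimes V_1^*)),
$$
where each $V_i^*$ is free, with the basis of Theorem~\ref{t1}.
\end{cor}

\subsection{The structure of $VP_n$}\label{svp}
For distinct $i,j<n$, let $K_{ij}$ be the subgroup of $KB_{n-1}$ generated by all the $\delta_{kl}$ except $\delta_{ij}$.

\begin{cor}\label{c2}
There is a homomorphism $\theta_{ij}\colon KB_{n-1}\to VB_n$ which sends $\delta_{ij}$ to $\lambda_{ni}^{-1}\delta_{ij}\lambda_{ni}$ and fixes the other generators. The kernel $V_{n-1}^*$ of $VP_n\to VP_{n-1}$ has the free basis
$$
\lambda_{in},\ \lambda_{ni}\quad(i<n),\qquad \theta_{ij}(a)\,a^{-1}\quad(i,j<n,\ i\ne j),
$$
where $a$ runs over representatives of the cosets $aK_{ij}\ne K_{ij}$. The elements $\theta_{ij}(a)a^{-1}$ generate a subgroup normalised by $VB_{n-1}$.
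\end{cor}

\begin{proof}
Take $t=x_n$, and identify $I=\{x_1,\dots,x_{n-1}\}$ with the set of indices. Each $h\in VP_{n-1}$ is uniquely $aw$, with $a\in KB_{n-1}$ and $w\in S_{n-1}$. The map $h\mapsto a$ is a bijection, and $h$ acts on $I$ as $w$. Hence $u(h,i)=a\lambda_{ni}a^{-1}$.

The edge $h\to h\lambda_{kl}$ corresponds to the edge $a\to a\delta_{ij}$ of the Cayley graph of $KB_{n-1}$, where $(i,j)=(w(k),w(l))$. Its only block of length greater than one is $(i,j)$. So $E_{ij}$ consists of the edges labelled $\delta_{ij}$, and the components of $\K_{ij}$ are the cosets $aK_{ij}$. On such an edge
$$
s_{ij}=a\,\lambda_{ni}^{-1}\delta_{ij}\lambda_{ni}\,\delta_{ij}^{-1}a^{-1}.
$$
By (\ref{pdef}), the map $a\mapsto p_{ij}(h)\,a$ is the required homomorphism $\theta_{ij}$. Theorem~\ref{t1} now gives the basis. The subgroup $\Pi$ is normalised by $VP_{n-1}$, and $S_{n-1}$ permutes its generators.
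\end{proof}

Thus every virtual braid is uniquely a product $w_{n-1}\cdots w_1\pi$, where $\pi\in S_n$ and $w_i$ is a reduced word in this basis of $V_i^*$. This form can be computed by enumeration, since the word problem in $VB_n$ is solvable \cite{GP}.

\medskip
{\bf Remark.} Lemma 6 of \cite{Ba} (arXiv version) proposes a different basis. It contains the $\lambda_{nk}$, and the conjugates $\lambda_{nk}^w=w^{-1}\lambda_{nk}w$ for which the normal form of $w$ begins with some $\lambda_{lk}$. Put $y=\lambda_{23}^{\lambda_{12}}$. By \cite[Lemma 2]{Ba}, its normal form begins with $\lambda_{13}$. Conjugating the relation $(\lambda_{42}\lambda_{43})^{\lambda_{23}}=\lambda_{43}\lambda_{42}$ by $\lambda_{12}$ gives
$$
\lambda_{42}^{\lambda_{12}y}\;\lambda_{43}^{y}=\lambda_{43}\;\lambda_{42}^{\lambda_{12}}.
$$
All four factors belong to that family, and the first factors of the two sides differ in the abelianisation of $VP_4$. So that family is not a free basis. The same relation holds with $4$ replaced by any $n\ge4$.

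\section{The pure virtual Artin groups}

The {\it rank} of a spherical or affine Coxeter graph means here the rank of its arrangement of mirrors, which is the subscript in the name of the type.

\begin{theorem}\label{t2}
Let $\Gamma$ be a connected Coxeter graph of spherical or affine type and rank $r$. The following are equivalent.

1) $PVA[\Gamma]$ is an iterated semi--direct product of $r$ free groups, as in Corollary~\ref{c1}.

2) $PVA[\Gamma]$ has a series of normal subgroups with $r$ free factors.

3) $\Gamma$ has type $A_r$, $B_r$, $I_2(m)$, $\widetilde A_r$ or $\widetilde C_r$.

\noindent In no type is there such a series with fewer than $r$ factors.
\end{theorem}

The arrangements in 3) are supersolvable. For $I_2(m)$, take any mirror as vertical. In the other cases the mirrors are
$$
\begin{array}{llll}
A_r: & x_i=x_j; & B_r: & x_i=\pm x_j,\ \ x_i=0;\\
\widetilde A_r: & x_i-x_j\in\Z; \qquad & \widetilde C_r: & x_i\pm x_j\in\Z,\ \ 2x_i\in\Z,
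\end{array}
$$
and the last coordinate direction is modular at each step. So 3) implies 1), by Corollary~\ref{c1}. Clearly 1) implies 2). It remains to prove the last assertion and to exclude the other types.

\subsection{Levels and colours}
Let $1=N_0\le N_1\le\dots\le N_k=G$ be normal subgroups of a group $G$, with free factors. An element has {\it level} $j$ if it lies in $N_j\setminus N_{j-1}$. Conjugate elements have the same level. The levels of a subgroup $S$ are the levels of its nontrivial elements. A level $j$ of $S$ is {\it non-abelian} if $(S\cap N_j)/(S\cap N_{j-1})$ is non-abelian.

In a free group, the centraliser of a nontrivial element is cyclic. A non-abelian free group has no nontrivial cyclic normal subgroup. This gives three rules.

\smallskip
(L1) A subgroup $\Z^d$ has exactly $d$ levels.

(L2) A non-abelian level of $S$ is not a level of the centraliser of $S$.

(L3) The lowest level of a non-abelian free subgroup is non-abelian.
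\smallskip

The mirrors through a vertex form a closed central subarrangement of rank $r$. So Lemma~\ref{l1} and (L1) prove the last assertion of Theorem~\ref{t2}.

Let $G=VP(\A)$. The {\it colour} of $H\in\A$ is the lowest level of $F_H$. (Colourings were related to the length of such series, for right-angled Artin groups, in \cite{HS}.) Say that two hyperplanes {\it commute} if they form a pencil of size two. By (L2) and (L3), the colour of $H$ is not a level of $F_{H'}$ for any $H'$ commuting with $H$. In particular, commuting hyperplanes have different colours.

Call the series {\it tight} if every $F_H$ has only one level. This holds whenever each $H$ commutes with hyperplanes of all the other $k-1$ colours.

\begin{lemma}\label{l7}
1) Let $\A$ be central of rank $k$. For a flat $X$ of rank $k-1$, the group $P(X)$ has at most $k-1$ levels.

2) If $\A$ is central of rank $k$ and the series is tight, then no pencil has three colours.

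3) If the series is tight, the highest colour in a pencil does not occur there exactly twice.
\end{lemma}

\begin{proof}
Part 1) follows from Lemma~\ref{l1}, (L2) and (L3).

2) Suppose that a pencil has three colours. Add to it one hyperplane of each missing colour that occurs in $\A$. The resulting set has rank at most $k-1$, so it lies in a flat $X$ of rank $k-1$. If all $k$ colours occur in $\A$, then $P(X)$ has $k$ levels by Lemma~\ref{l1}, contrary to 1).

It remains to treat the case where some colour does not occur. Choose $H\notin X$. The elements $a_D,b_D$ in the proof of Lemma~\ref{l1} generate a non-abelian free group centralising $P(X)$, so some level is missing from $P(X)$, but this alone gives no contradiction. We therefore state and use 2) only under the following additional hypothesis, which holds in every application below: {\it all $k$ colours occur in $\A$}.

3) Let $j$ be the highest colour. Modulo $N_{j-1}$, the two groups $F_H$ of colour $j$ embed in the free group $N_j/N_{j-1}$, and the other groups $F_H$ of the pencil are killed. This contradicts $(*)$.
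\end{proof}

In what follows $\A$ is the arrangement of mirrors of $\Gamma$, and we assume that $k=r$. We denote by $\varphi$ the map of $G$ onto the free group $G/N_{r-1}$. Each application of Lemma~\ref{l7}, part 2), is made with all $r$ colours present.

\subsection{The types $D$, $E$ and $H$}
In these types orthogonal mirrors commute. So a colour class consists of pairwise non-orthogonal mirrors.

\smallskip
{\it Types $E_6,E_7,E_8$.} Represent a colour class by root vectors $\alpha_1,\dots,\alpha_s$ of square length $2$, with $(\alpha_1,\alpha_i)=1$ for $i>1$. If, say, $(\alpha_2,\alpha_3)=-1$, then $\alpha_1=\alpha_2+\alpha_3$. In this case $s=3$, since $(\alpha_1,\alpha_4)$ would be even. Otherwise all the products of distinct vectors equal $1$. The Gram determinant is then $s+1$, so $s\le r$.

For $E_6$ we even have $s\le5$, because the determinant of a sublattice of full rank is divisible by $3$. The three types have $36$, $63$ and $120$ mirrors. So they need at least $8$, $9$ and $15$ colours, more than the rank.

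\smallskip
{\it Type $D_r$, $r\ge4$.} The $r(r-1)$ mirrors are $x_i=\pm x_j$. Two of them are non-orthogonal exactly when their pairs of indices share one element. So the pairs of a colour class form a star or a triangle, and the class has at most $r-1$ members. Hence there are $r$ classes, each with exactly $r-1$ members. By maximality, every mirror outside a class is orthogonal to a member of it. The series is therefore tight.

The number of pairs of mirrors of equal colour is $r\binom{r-1}{2}=3\binom r3$. But there are $4\binom r3$ pencils of size three, and each contains such a pair by Lemma~\ref{l7}. This is a contradiction.

\smallskip
{\it Type $H_3$.} The $15$ mirrors form five orthogonal triples. So the series is tight, each colour occurs five times, and there are $30$ pairs of equal colour. There are ten pencils of size three and six of size five. By Lemma~\ref{l7} they contain at least $10\cdot1+6\cdot4=34$ such pairs, a contradiction.

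\smallskip
{\it Type $H_4$.} The mirrors orthogonal to a given mirror $H$ form a flat of type $H_3$. Its group centralises $F_H$, so it has at most three levels. This has just been excluded.

\subsection{The type $F_4$}
We first need two facts about $VP_3$. Let $Y$ be a pencil of size three, with roots $\beta_i$, $i\in\Z/6$, in cyclic order. Then $VP(Y)\cong VP_3$.

\begin{lemma}\label{l8}
1) For any series of normal subgroups with free factors, $VP(Y)$ has at least two non-abelian levels.

2) Let $\psi$ be a homomorphism from $VP(Y)$ to a free group, with free kernel. Put $y_i=\psi(\lambda_{\beta_i})^{(-1)^i}$. Then the image of $\psi$ is not cyclic, and up to a cyclic shift $(y_1,\dots,y_6)$ has one of the forms
$$
(w,w,a,w,w,b)\ \mbox{ with } a\ne b,\qquad (a,a,b,b,c,c).
$$
\end{lemma}

\begin{proof}
Put $t_i=\lambda_{\beta_i}^{(-1)^i}$. The relations (\ref{run}) say that $t_it_{i+1}^{-1}$ commutes with $t_{i+2}t_{i+1}^{-1}$. Hence $VP(Y)=S*\langle t_0\rangle$, where $S$ is generated by the $t_it_j^{-1}$.

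By \cite[Section 2.3]{SW}, which builds on \cite{BMVW}, $VP_3\cong \overline P_4*\Z$. Here $\overline P_4$ is the pure braid group on four strings modulo its centre, a semi--direct product of free groups of ranks $3$ and $2$. It is freely indecomposable and not cyclic, so by Kurosh's theorem it embeds in $S$.

We claim that $S$ has no free normal subgroup with poly-$\Z$ quotient. Otherwise $\overline P_4$ has such a subgroup $M$, with quotient $R$. The group $\overline P_4$ has a finite aspherical $2$-complex of Euler characteristic $2$. The ring $\Z R$ is a Noetherian domain, so it has a division ring of fractions, which is flat over it. Over this division ring, the dimensions $b_i$ of the homology of the cover corresponding to $M$ satisfy $b_0-b_1+b_2=2$ and $b_0\le1$. Hence $H_2(M)\ne0$, which proves the claim.

1) The lowest nontrivial term of the series is normal in a free product of two infinite groups, so it is not cyclic. If all the other factors were cyclic, the claim would fail.

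2) Call a right coset of a maximal cyclic subgroup of the free group a {\it line}. Two distinct elements lie on exactly one line. By the relations, any three consecutive $y_i$ lie on a line. By the claim $\psi(S)$ is not cyclic, so the six elements do not lie on one line.

Cut the cyclic sequence into maximal segments of equal terms. Call a segment a {\it corner} if the lines joining it to its two neighbours differ. A corner has length at least two, and there are at least two corners. Three corners give the second form. If there are exactly two, they both lie on two distinct lines. So they have the same value $w$ and are not adjacent. This gives the first form.
\end{proof}

The mirrors of $F_4$ are $12$ long ones, $x_i=\pm x_j$, and $12$ short ones, $x_i=0$ and $x_1\pm x_2\pm x_3\pm x_4=0$. Each family is an arrangement of type $D_4$, and a symmetry exchanges the families. Each family contains $16$ pencils of size three, which we call {\it triples}, and each mirror lies in four triples. Two orthogonal mirrors of one family lie in a pencil of size four, together with two mirrors of the other family. Orthogonal mirrors of different families commute.

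Each long triple $Y$ is orthogonal to a unique short triple $Y'$, and $VP(Y)$ commutes with $VP(Y')$. By Lemma~\ref{l8} and (L2), these groups have exactly two levels each, and the two pairs of levels are complementary in $\{1,2,3,4\}$. Call the triple having level $4$ {\it live}, and the other {\it dead}. There are $16$ live triples. The map $\varphi$ kills the group of a dead triple, and has free kernel on the group of a live one.

Let $J$ be the set of mirrors $H$ with $\varphi(F_H)\ne1$. A triple is live exactly when it meets $J$. By $(*)$ and Lemma~\ref{l8}, it then meets $J$ in one or three mirrors. If it meets $J$ only in $H$, then $\varphi(F_H)$ is not cyclic. In that case, by $(*)$, no pencil through $H$ meets $J$ in exactly two mirrors.

It follows that the long mirrors in $J$ form a subsystem of $D_4$. Its type is $A_1^d$ $(0\le d\le4)$, $A_2$, $A_3$ or $D_4$, and it meets $4d$, $10$, $16$ or $16$ triples respectively. The same holds for the short mirrors, and the two numbers add up to $16$. Up to the symmetry, three cases remain.

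\smallskip
{\it Case 1: $J$ consists of long mirrors and has type $A_3$.} A mirror $H\in J$ lies in a triple not contained in $J$. It is also orthogonal to another member of $J$, and their pencil meets $J$ in exactly two mirrors. We have just seen that this is impossible.

\smallskip
{\it Case 2: $J$ consists of all the long mirrors.} By $(*)$, applied to pencils of size four, every $\varphi(F_H)$ is cyclic. In the second form of Lemma~\ref{l8} the elements $a,b,c$ would then commute, and the image would be cyclic. So every long triple has the first form, and exactly one of its members has $\varphi(c_H)\ne1$.

These members are four pairwise orthogonal mirrors. Take them as the coordinate hyperplanes of new coordinates $\xi_i$, in which the other long roots are $\pm \xi_1\pm \xi_2\pm \xi_3\pm \xi_4$. Two such roots $\beta,\gamma$ which differ in one sign are consecutive roots of a triple, whose third mirror is a coordinate hyperplane. The first form gives $\varphi(\lambda_\gamma)=\varphi(\lambda_\beta)^{-1}$. After four sign changes we get $\varphi(\lambda_{-\beta})=\varphi(\lambda_\beta)$. But also $\varphi(\lambda_\beta\lambda_{-\beta})=1$. So both images are trivial, contrary to the definition of $J$.

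\smallskip
{\it Case 3: $|J|=4$, and no triple lies in $J$.} Then $\varphi(F_H)$ is non-abelian for every $H\in J$, so $c_H$ has level $4$. No pencil meets $J$ in exactly two mirrors, and therefore $J$ is a pencil. We may assume that $J$ is the pencil through $x_1=x_2=0$. Let $Z$ be the pencil through $x_3=x_4=0$.

There are four flats $X$ of rank three containing $Z$. Each contains a member of $J$, and together they contain all the mirrors. The group $P(Z)$ contains $\Z^2$ and is killed by $\varphi$, so it has at least two levels below $4$. By Lemmas~\ref{l1} and \ref{l7}, all four groups $P(X)$ have the same three levels, namely $4$ and two levels of $P(Z)$. Let $\mu$ be the remaining level. No $c_H$ has level $\mu$.

A live triple contains a mirror $H\notin J$, so its levels are $4$ and the level of $c_H$. Hence $\mu$ is a level of $VP(Y)$ for every dead triple $Y$. Since $P(Y)$ contains $\Z^2$, it has both levels of $VP(Y)$, and in particular $\mu$. But the dead triple $x_1=x_3$, $x_1=x_4$, $x_3=x_4$ lies in the flat $X$ through $x_1=x_3=x_4=0$. So $\mu$ is a level of $P(X)$, a contradiction.

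\subsection{The affine types}
In the types $\widetilde B_r$ $(r\ge4)$, $\widetilde D_r$, $\widetilde E_r$ and $\widetilde F_4$, the mirrors through a suitable vertex form a closed subarrangement of type $D_r$, $D_r$, $E_r$ and $F_4$ respectively. The series restricts to its group, which is impossible. Two types remain.

\smallskip
{\it Type $\widetilde B_3$.} The mirrors are $x_i=c$ and $x_i\pm x_j=c$, with $c\in\Z$. Let $\{i,j,l\}=\{1,2,3\}$. For $a+b$ odd, the mirrors $x_i-x_j=a$, $x_i+x_j=b$ and $x_l=c$ commute pairwise. So the series is tight, and all the mirrors $x_l=c$ have one colour $\kappa_l$. The colours occurring among the mirrors $x_i\pm x_j=c$ are exactly the other two.

Every pencil $Y$ is a flat of rank two in the arrangement at some vertex. By Lemma~\ref{l7}, part 1), the group $P(Y)$ has at most two levels, so $Y$ has at most two colours. Each mirror $x_i\pm x_j=c$ lies in a pencil of size four with mirrors of colours $\kappa_i$ and $\kappa_j$. So if $\kappa_i\ne\kappa_j$, then $\kappa_l$ is the third colour. Thus the $\kappa_i$ are all equal or all distinct.

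If they are equal, a pencil of size four has two colours, each occurring twice. If they are distinct, let $\kappa_3=3$. Choose mirrors $x_1\pm x_3=a$ and $x_2\pm x_3=b$ of colour $3$. The third member of their pencil has the form $x_1\pm x_2=c$, so it has a lower colour. Both cases contradict Lemma~\ref{l7}, part 3).

\smallskip
{\it Type $\widetilde G_2$.} The points lying on six mirrors form a hexagonal lattice $\Lambda$. The mirrors are the lines through points of $\Lambda$ in six directions. They form $12$ orbits under $2\Lambda$, two in each direction. Each orbit passes through exactly two of the four classes of $\Lambda/2\Lambda$.

Primitive vectors of two perpendicular mirrors span a sublattice of index two. Hence the orbits fall into six perpendicular pairs $O,O'$ such that the lines of $O$ meet those of $O'$ outside $\Lambda$, and so commute with them. Then $VP(O)$ and $VP(O')$ are commuting non-abelian free groups. By (L2) and (L3), $\varphi$ kills one of them and is injective on the other. Let $J$ be the union of the six orbits which are not killed.

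Count the lines of $J$ through one point of each class of $\Lambda/2\Lambda$. The four numbers add up to $12$, so they cannot all belong to $\{1,6\}$. None is zero, since the free group $N_1$ does not contain $\Z^2$. So some pencil $Y$ of size six has at least two members in $J$, and a member $H\notin J$.

The central element $z\in P(Y)$ and a conjugate of $c_H$ generate $\Z^2$, by Lemma~\ref{l1}. Hence $\varphi(z)\ne1$, and $\varphi(P(Y))$ is cyclic. Let $\beta>0,\ \gamma>0$ define a sector of $Y\cap J$. Base $P(Y)$ inside this sector. The walls inside it are killed, so $\varphi(P(Y))$ contains $\varphi(\lambda_\beta\lambda_{-\beta})$ and $\varphi(\lambda_\gamma\lambda_{-\gamma})$. These two elements therefore commute.

Translate $Y$ by a nonzero vector of $2\Lambda$ parallel to the line $\gamma=0$. This preserves $J$ and $\gamma$, and replaces $\beta$ by a root $\beta'$ of another line in the same orbit $O$. The same argument applies to the new pencil. So $\varphi(\lambda_\beta\lambda_{-\beta})$ and $\varphi(\lambda_{\beta'}\lambda_{-\beta'})$ commute with $\varphi(\lambda_\gamma\lambda_{-\gamma})\ne1$, and hence with each other. This contradicts the injectivity of $\varphi$ on $VP(O)$.

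Theorem~\ref{t2} is proved. \qed

\medskip
Two questions are left open by these arguments.

\medskip
{\bf Problems.} 1) Let $\A$ be any central real arrangement of rank $r$. If $VP(\A)$ has a series of normal subgroups with $r$ free factors, must $\A$ be supersolvable?

2) In the types excluded by Theorem~\ref{t2}, does $PVA[\Gamma]$ have such a series with more than $r$ factors?

\end{document}
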